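\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lms}{\longmapsto}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Double polylogarithms at roots of unity\\ of level divisible by 2 or 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The motivic Lie algebra of a cyclotomic field acts on the fundamental group of
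$\Gm-\mu_N$. For every $N$ divisible by $2$ or $3$ we find all quadratic relations
between the depth one parts of its generators. In weights at least three there are none.
In weight two the number of relations is $\sum_{p|N}(n_p-1)$, where $n_p$ is the index in
$\F_p^*$ of the subgroup generated by $-1$ and the other primes dividing $N$.
This gives the dimension of the space of motivic double polylogarithms of these levels
in every weight. In particular, no mixed Tate period of depth two is missing at the
levels $2^a3^b$ and $m!$.
\end{abstract}

\section{Introduction}

\subsection{Summary}

Multiple polylogarithms at $N$-th roots of unity are periods of mixed Tate motives over
$\Q(\mu_N)$ whose Kummer subquotients are given by cyclotomic numbers. A basic question
is whether they deliver all such periods. Equivalently, one asks whether the
corresponding motivic Lie algebra acts faithfully on the fundamental group of
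$\Gm-\mu_N$.

The answer is positive for $N=2,3,4,8$ by P.~Deligne \cite{D2}, for $N=1$ by
F.~Brown \cite{Br}, and for all powers of $2$ and of $3$ by M.~Hirose \cite{H}.
A.~Goncharov \cite{G1} showed that it is negative for primes $N\geq5$, already in weight
two, and related the failure to the modular curve $X_1(N)$. Prime power levels were
studied numerically by J.~Zhao \cite{Z}.

Denote by $\kappa(N)$ the dimension of the kernel of the action in weight two. It is the
number of missing periods of that weight. Hirose \cite[Section 6]{H} tabulated
$\kappa(N)$, and pointed out that no formula for composite $N$ is known in general.

\vskip 3mm
We compute $\kappa(N)$, and its analogs in depth two and all higher weights, for every
$N$ divisible by $2$ or $3$. Given a prime $p\,|\,N$, set
\[
n_p=n_p(N):=\bigl[\,\F_p^*:\langle -1,\ \text{primes } q\,|\,N,\ q\neq p\rangle\,\bigr].
\]
We prove that for such $N$
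\begin{equation}\label{kappa}
\kappa(N)=\sum_{p|N}(n_p-1),
\end{equation}
and that in higher weights there are no relations of depth two.

\vskip 3mm
A relation of weight $k$ is a modular symbol, and so determines cusp forms of weight $k$.
We show that the distribution relation of degree $\ell\in\{2,3\}$ makes these forms
invariant under the Hecke operator $U_\ell$, after an Atkin--Lehner twist. The known
absolute values of its eigenvalues, together with a second identity relating different
levels, force the forms to vanish. What is left is a problem about functions on $\Z/N$,
which we solve directly.

\vskip 3mm
Our results are confined to depth two. We do not prove that the action is faithful for
$N=2^a3^b$. For $N$ prime to $6$ we show only that the right hand side of (\ref{kappa})
is a lower bound.

\subsection{Arithmetic motivation: cyclotomic numbers}\label{s12}

Let $\zeta$ be a primitive $N$-th root of unity. Denote by
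$\Gamma_N\subset\Q(\mu_N)^*\otimes\Q$ the subspace spanned by the elements
$[a]:=1-\zeta^a$, where $a\in\Z/N-\{0\}$.

Three distinct roots of unity $\zeta_0,\zeta_1,\zeta_2$ have a motivic correlator of
weight two \cite{G2}. Its coproduct is
\begin{equation}\label{three}
[a]\wedge[b]+[b]\wedge[c]+[c]\wedge[a],\qquad a+b+c=0,
\end{equation}
where $\zeta^a,\zeta^b,\zeta^c$ are the consecutive ratios of the $\zeta_i$. This is the
Steinberg element $x\wedge(1-x)$ for $x=(\zeta_0-\zeta_1)/(\zeta_0-\zeta_2)$.
The number $\kappa(N)$ is the codimension in $\Lambda^2\Gamma_N$ of the span of the
elements (\ref{three}).

\paragraph{Example.} Let $N=34$. Both $-1$ and $2$ are squares modulo $17$. So there is a
functional on $\Gamma_{34}$ which takes $[2j]$ to the Legendre symbol
$\bigl(\frac{j}{17}\bigr)$, and kills $[a]$ for odd $a$. Its wedge product with the
$17$-adic valuation annihilates all elements (\ref{three}). Formula (\ref{kappa}) says
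that, up to a scalar, this is the only such functional on $\Lambda^2\Gamma_{34}$.

\subsection{The motivic Lie algebra and the fundamental group of $\Gm-\mu_N$}

Set $G:=\Z/N$. Denote by $G[m]$ its $m$-torsion subgroup.

\begin{definition}\label{defV}
For $n\geq1$, the space $V_n$ consists of the functions $c:G\to\Q$ such that
\begin{align}
c(-a)&=(-1)^{n-1}c(a),\label{inv}\\
c(pa)&=p^{n-1}\sum_{e\in G[p]}c(a+e)\qquad\text{for all primes }p\,|\,N.\label{dist}
\end{align}
If $n=1$, we impose (\ref{dist}) only when $pa\neq0$, and require $c(0)=0$.
We set $V:=\oplus_nV_n$.
\end{definition}

Let $\f$ be the free Lie algebra over $\Q$ on the generators $X$ and $Y_a$, $a\in G$.
The {\it weight} is the total degree, and the {\it depth} is the degree in the $Y_a$.
Given $\psi\in\f$ and $g\in G$, let $\psi^g$ be obtained by the substitution
$Y_a\mapsto Y_{a+g}$. Consider the derivation
\[
D_\psi:\quad X\lms0,\qquad Y_g\lms[Y_g,\psi^g].
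\]
One has $[D_\psi,D_{\psi'}]=D_{\{\psi,\psi'\}}$, where
\begin{equation}\label{ihara}
\{\psi,\psi'\}:=D_\psi(\psi')-D_{\psi'}(\psi)+[\psi,\psi'].
\end{equation}
This is a Lie bracket, additive in both the weight and the depth. A function $c\in V_n$
provides an element of weight $n$ and depth one:
\[
\psi_c:=\sum_{a\in G}c(a)\,{\rm ad}(X)^{n-1}Y_a.
\]

\paragraph{The motivic input.} Let $N\geq 2$. Take the category of mixed Tate motives
over $\Q(\mu_N)$ whose Kummer subquotients have classes in $\Gamma_N$. Let $\g_N$ be its
graded fundamental Lie algebra. We use the following results of Deligne and Goncharov
\cite[Sections 2, 5 and Th\'eor\`eme 6.8]{DG}. In weight one the last of them is a theorem
of H.~Bass \cite{Ba}.

\begin{itemize}
\item The Lie algebra $\g_N$ is free.
\item Its action on the motivic fundamental groupoid of $\Gm-\mu_N$ is given by a
homomorphism of graded Lie algebras $\rho:\g_N\to(\f,\{\,,\})$, with values in positive
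depth.
\item The depth one part of $\rho$ induces an isomorphism of
$\g_N/[\g_N,\g_N]$ with $V$, embedded in $\f$ by $c\mapsto\psi_c$.
\end{itemize}

Let ${\cal C}(\mu_N)$ be the Lie coalgebra dual to the image of $\rho$. It is spanned by
the coefficients of $\rho$. These are the motivic multiple polylogarithms at $N$-th roots
of unity modulo products. The coefficients of depth at most $m$ span a subspace
${\cal D}_m{\cal C}(\mu_N)$.

\begin{definition}
The space of {\rm relations of depth two} and weight $k$ is
\[
R_k(N):={\rm Ker}\Bigl((\Lambda^2V)_k\lra\f,\quad
c\wedge c'\lms\{\psi_c,\psi_{c'}\}\Bigr).
\]
\end{definition}

Since $\g_N$ is free, $[\g_N,\g_N]/[\g_N,[\g_N,\g_N]]=\Lambda^2V$. The map above is the
depth two part of $\rho$ on this quotient. In weight two the kernel of $\rho$ lies in
$[\g_N,\g_N]=\Lambda^2V_1$, whose image has pure depth two. Hence
\[
\kappa(N)=\dim R_2(N).
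\]

\subsection{The main result}

Let $p\,|\,N$ be a prime, and $h$ a function on $G[p]-\{0\}$ which is invariant under
multiplication by $-1$ and by the other primes dividing $N$. Such functions form a space
of dimension $n_p$. Set
\begin{equation}\label{ch}
c_{p,h}(a):=\begin{cases}
p^{1-j}\,h(p^{j-1}a)&\text{if $a$ has order $p^j$, $j\geq1$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The constant function $h=1/(p-1)$ gives the $p$-adic valuation of $1-\zeta^a$. We denote
it by $v_p(a)$.

\begin{theorem}\label{main}
Let $N$ be divisible by $2$ or by $3$. Then:

i) The space $R_2(N)$ is spanned by the elements $v_p\wedge c_{p,h}$. Its dimension is
$\sum_{p|N}(n_p-1)$.

ii) One has $R_k(N)=0$ for all $k\geq3$.
\end{theorem}

If $R_k(N)=0$, then an element $\sigma\in\g_N$ of weight $k$ lies in
$[\g_N,[\g_N,\g_N]]$ as soon as $\rho(\sigma)$ has no terms of depth at most two.
Dualising, we get the following.

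\begin{corollary}\label{cor1}
Let $N$ be divisible by $2$ or by $3$. Assume that $k\geq3$, or that $k=2$ and $n_p=1$
for all $p\,|\,N$. Let $x$ be an element of weight $k$ of the Lie coalgebra dual to
$\g_N$, whose coproduct lies in the exterior square of the space of primitive elements.
Then $x\in{\cal D}_2{\cal C}(\mu_N)$.
\end{corollary}

For $N\geq3$ put $r:=\varphi(N)/2$ and $d:=r+\omega(N)-1$, where $\omega(N)$ is the number
of primes dividing $N$. Then $\dim V_1=d$, and $\dim V_n=r$ for $n\geq2$ \cite{DG}.
The quotient ${\cal D}_2/{\cal D}_1$ in weight $k$ is dual to $(\Lambda^2V)_k/R_k(N)$.
So we arrive at

\begin{corollary}
Let $N\geq3$ be divisible by $2$ or by $3$. Then
\[
\dim{\rm gr}^{\cal D}_2{\cal C}_k(\mu_N)=\begin{cases}
\binom d2-\sum_{p|N}(n_p-1)&\text{if }k=2,\\[1mm]
dr+\frac{k-3}{2}\,r^2&\text{if $k\geq3$ is odd,}\\[1mm]
dr+\frac{k-4}{2}\,r^2+\binom r2&\text{if $k\geq4$ is even.}
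\end{cases}
\]
\end{corollary}

\paragraph{Examples.} 1. One always has $n_2=n_3=1$. So $\kappa(2^a3^b)=0$, and
Corollary \ref{cor1} applies to these levels in all weights.

2. The same holds for $N=m!$, $m\geq2$. Indeed, the primes less than $p$ generate
$\F_p^*$.

3. The action is not faithful if $N=2^ap^b$ with $p\equiv1\bmod 8$, or $N=3^ap^b$ with
$p\equiv1\bmod 12$, or $N=2^a3^cp^b$ with $p\equiv1\bmod 24$, all exponents being
positive. In each case $n_p$ is even.

\paragraph{Remarks.} 1. The interpretation of the depth two coproduct by modular symbols
is due to Goncharov \cite{G1}. That the identities of degrees $2$ and $3$ between
cyclotomic numbers control Hecke operators at $2$ and $3$ is familiar from the work of
W.~McCallum and R.~Sharifi \cite{MS} and of C.~Busuioc \cite{Bu} on Steinberg symbols.
Proposition \ref{key} is a statement of this kind, for a prime dividing the level and in
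any weight.

2. As we recall it, Section 6 of \cite{H} also suggests, from the numerical data, the
values of $\kappa(N)$ for $N=2^a3^b$, $2p$ and $3p$, and gives a lower bound for products
of two primes. We recall as well that Hirose has announced in lectures a relation between
$\kappa(N)$ and modular forms for composite $N$. We have not seen a written account, and
have not compared it with part i) of Theorem \ref{main}.

3. Some hypothesis on $N$ is necessary. For a prime $p\geq5$ one has
$\kappa(p)=(p^2-1)/24$, see \cite{G1}, \cite{H}, while the right hand side of
(\ref{kappa}) is $(p-3)/2$. The difference is the genus of $X_1(p)$.

\subsection{The structure of the paper}

In Section \ref{s2} we write relations as solutions of a three term equation, and
construct the solutions $v_p\wedge c_{p,h}$. In Section \ref{s3} we assign to a relation
a modular symbol for each lattice, and compare the symbols of a lattice and of a
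sublattice of index $2$ or $3$. In Section \ref{s4} we deduce that the corresponding cusp
forms vanish. In Section \ref{s5} we classify the remaining solutions and finish the
proof.

\section{The three term equation}\label{s2}

In this section $N$ is arbitrary.

\subsection{Relations as generating functions}

For $c\in V_n$ write $c(a|s):=c(a)s^{n-1}$. We identify $c\wedge c'$ with
\[
F(a,b|s,t):=c(a|s)c'(b|t)-c'(a|s)c(b|t).
\]
So an element of $(\Lambda^2V)_k$ is a function
\[
F(a,b|s,t)=\sum_{m+n=k}F_{m,n}(a,b)\,s^{m-1}t^{n-1},\qquad F_{m,n}\in V_m\otimes V_n,
\]
and it satisfies
\begin{equation}\label{sym}
F(a,b|s,t)=-F(b,a|t,s)=F(-a,b|-s,t).
\end{equation}

\begin{lemma}\label{lM}
An element $F\in(\Lambda^2V)_k$ lies in $R_k(N)$ if and only if
\begin{equation}\label{M}
F(a,b|s,t)=F(a,b-a|s+t,t)+F(a-b,b|s,s+t).
\end{equation}
\end{lemma}

\begin{proof}
The elements $Y_a^{(i)}:={\rm ad}(X)^iY_a$ generate a free associative subalgebra of the
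enveloping algebra of $\f$. Encode an element of depth two by a polynomial for each pair
$(a,b)$, the word $Y_a^{(i)}Y_b^{(j)}$ contributing $s^it^j$. Then ${\rm ad}(X)$ acts as
multiplication by $s+t$. It commutes with the derivations $D_\psi$.

Let $F=c\wedge c'$. The commutator $[\psi_c,\psi_{c'}]$ is encoded by $F(a,b|s,t)$.
The element $D_{\psi_c}(\psi_{c'})$ is encoded by
\[
c'(a|s+t)\,c(b-a|t)-c'(b|s+t)\,c(a-b|s).
\]
Antisymmetrising in $c,c'$, we find that (\ref{ihara}) is encoded by the difference of
the two sides of (\ref{M}). The general case follows by linearity.
\end{proof}

For $k=2$ equation (\ref{M}) reads
\begin{equation}\label{M2}
F(a,b)+F(b,e)+F(e,a)=0\qquad\text{whenever }a+b+e=0.
\end{equation}
It holds automatically if one of $a,b,e$ is zero. This justifies the description of
$\kappa(N)$ in Section \ref{s12}.

\subsection{Solutions of weight two}

\begin{proposition}\label{exist}
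The functions (\ref{ch}) lie in $V_1$, and $v_p\wedge c_{p,h}\in R_2(N)$. These elements
span a space of dimension $\sum_{p|N}(n_p-1)$.
\end{proposition}

\begin{proof}
Put $c:=c_{p,h}$. It is an even function, supported on the $p$-primary subgroup
$G_p\subset G$.

Let us check (\ref{dist}) for the prime $p$. If $a\notin G_p$, all terms vanish. If $a$
has order $p^j$ with $j\geq2$, then $c(a+e)=c(a)$ for $e\in G[p]$, and $c(pa)=p\,c(a)$.

Now take a prime $q\neq p$. Write $a=a_p+a'$, where $a_p\in G_p$ and the order of $a'$ is
prime to $p$. If $qa'\neq0$, all terms of (\ref{dist}) vanish. Otherwise the relation
reads $c(qa_p)=c(a_p)$, which holds since $h$ is $q$-invariant. So $c\in V_1$.

For $F=v_p\wedge c$, equation (\ref{M2}) says that the images of $a,b,e$ under the map
$(v_p,c):G\to\Q^2$ are collinear. If not all of $a,b,e$ lie in $G_p$, then two of them
lie outside, and go to the origin. If they lie in $G_p$ and have the same order, the
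images have the same first coordinate. In the remaining case two of them, say $a$ and
$b$, have order $p^j$, and $e$ has smaller order. Then $p^{j-1}a=-p^{j-1}b$, so $a$ and
$b$ have the same image.

For a given $p$ the elements $v_p\wedge c_{p,h}$ span a space of dimension $n_p-1$. For
different $p$ their supports in $G\times G$ are disjoint.
\end{proof}

\section{Modular symbols and sublattices}\label{s3}

From now on we fix $k\geq2$ and $F\in R_k(N)$.

\subsection{The modular symbols of a relation}

Let $P$ be the space of real homogeneous polynomials of degree $k-2$ in
$\tau=(\tau_1,\tau_2)\in\R^2$. A {\it cusp} is a point of $\PP^1(\Q)$. We denote a cusp by
any vector spanning it. A {\it modular symbol} is a $P$-valued function $\Phi\{x,y\}$ of
two cusps such that
\[
\Phi\{x,y\}+\Phi\{y,x'\}=\Phi\{x,x'\}.
\]
The group $GL_2(\Q)$ acts on the right on modular symbols, and on functions
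$\beta:\PP^1(\Q)\to P$:
\[
(\Phi|\gamma)\{x,y\}(\tau):=\Phi\{\gamma x,\gamma y\}(\gamma\tau),\qquad
(\beta|\gamma)(x)(\tau):=\beta(\gamma x)(\gamma\tau).
\]
We call $\Phi$ a {\it boundary symbol} if $\Phi\{x,y\}=\beta(x)-\beta(y)$ for a function
$\beta$ invariant under some congruence subgroup of $SL_2(\Z)$.

\begin{lemma}\label{symbol}
Let $L\subset\Q^2$ be a lattice, and $z\in{\rm Hom}(L,G)$. There is a unique modular
symbol $\Phi_{L,z}$ such that for every basis $(v,w)$ of $L$
\begin{equation}\label{Phi}
\Phi_{L,z}\{v,w\}(sv+tw)=F(z(v),z(w)|s,t).
\end{equation}
For any $\gamma\in GL_2(\Q)$ one has
\begin{equation}\label{equiv}
\Phi_{L,z}|\gamma=\Phi_{\gamma^{-1}L,\,z\circ\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We follow Manin \cite{Ma}. The bases of $L$ give the edges of a Farey triangulation,
whose vertices are all the cusps. By (\ref{sym}), formula (\ref{Phi}) defines a
$1$-cochain on it. Since
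\[
sv+tw=(s+t)v+t(w-v)=s(v-w)+(s+t)w,
\]
equation (\ref{M}) says that it is a cocycle. The triangulation is connected and simply
connected. So the cocycle extends uniquely to a modular symbol. The two sides of
(\ref{equiv}) agree on the bases of $\gamma^{-1}L$.
\end{proof}

\subsection{Sublattices of index $2$ and $3$}

Here is the key point of the proof.

\begin{proposition}\label{key}
Let $\ell\in\{2,3\}$ divide $N$. Let $L'\subset L$ be a sublattice of index $\ell$, and
$z\in{\rm Hom}(L,G)$. Then
\[
\Psi:=\sum_{y\in{\rm Hom}(L/L',G)}\Phi_{L,z+y}\;-\;\Phi_{L',\,z|_{L'}}
\]
is a boundary symbol.
\end{proposition}

\begin{proof}
Represent cusps by primitive vectors of $L$. Call a cusp {\it special} if its vector lies
in $L'$.

\vskip 2mm
1. {\it Edges with a special end.} Let $(v,w)$ be a basis of $L$ with $w\in L'$. Then $v$
is not special, and $(\ell v,w)$ is a basis of $L'$. Put $a:=z(v)$ and $b:=z(w)$. The
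homomorphisms $y$ kill $w$, and $y(v)$ runs through $G[\ell]$. Therefore
\[
\Psi\{v,w\}(sv+tw)=\sum_{e\in G[\ell]}F(a+e,b|s,t)-F(\ell a,b|s/\ell,t).
\]
By (\ref{dist}), the component $F_{m,n}$ contributes zero unless $m=1$ and $\ell a=0$.
Set $\theta(b):=\sum_{e\in G[\ell]}F_{1,k-1}(e,b)$. Since $F_{1,k-1}(0,b)=0$, we get
\begin{equation}\label{defect}
\Psi\{v,w\}(sv+tw)=\begin{cases}
\theta(z(w))\,t^{k-2}&\text{if }\ell z(v)=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\vskip 2mm
2. {\it The function $\beta$.} Any non-special $v$ can be completed to a basis of $L$ by
a vector $w\in L'$. The other choices are $\pm w+j\ell v$, $j\in\Z$. Adding $j\ell v$ to
$w$ does not change the linear form $t$. If $\ell z(v)=0$, it does not change $z(w)$
either. Furthermore, $\theta(-b)=(-1)^{k-2}\theta(b)$ by (\ref{inv}). So the polynomial
(\ref{defect}) depends only on the cusp $v$. Denote it by $\beta(v)$, and set $\beta:=0$
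on the special cusps.

The function $\beta$ is invariant under the elements of $SL_2(\Z)$ which preserve $L$,
$L'$ and $z$. They form a congruence subgroup. By construction, the modular symbol
\[
\Psi_0\{x,x'\}:=\Psi\{x,x'\}-\beta(x)+\beta(x')
\]
vanishes on every edge of the Farey triangulation of $L$ with a special end.

\vskip 2mm
3. {\it The other edges.} Let $(v,w)$ be a basis of $L$ with no special end. The vectors
$v,w,v+w,v-w$ represent all lines in $L/\ell L$. This is where we use $\ell\leq3$. One of
these lines is $L'/\ell L$. So one of the cusps $u=v\pm w$ is special, and
\[
\Psi_0\{v,w\}=\Psi_0\{v,u\}+\Psi_0\{u,w\}=0.
\]
Thus $\Psi_0$ vanishes on all edges, and so it is zero.
\end{proof}

\section{The cusp forms of a relation vanish}\label{s4}

\subsection{Background on cusp forms}

For $\gamma=\sm{a}{b}{c}{e}\in GL_2(\Q)$ with positive determinant, and a function $f$ on
the upper half plane, set
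\[
(f|\gamma)(\xi):=\det(\gamma)^{k-1}(c\xi+e)^{-k}f(\gamma\xi).
\]
A cusp form $f$ of weight $k$ provides a modular symbol
\[
I_f\{x,y\}(\tau):={\rm Re}\int_x^yf(\xi)(\tau_1-\xi\tau_2)^{k-2}d\xi,
\qquad I_f|\gamma=I_{f|\gamma}.
\]

\paragraph{The Eichler--Shimura isomorphism.} Let $\Phi$ be a modular symbol invariant
under a congruence subgroup $\Gamma$. Then $\gamma\mapsto\Phi\{x,\gamma x\}$ is a
parabolic cocycle of $\Gamma$. Its class is zero exactly when
$\Phi\{x,y\}=\beta(x)-\beta(y)$ for a $\Gamma$-invariant $\beta$. The map
$f\mapsto I_f$ induces an isomorphism of real vector spaces
$S_k(\Gamma)\to H^1_{\rm par}(\Gamma,P)$, see \cite[Theorem 8.4]{Sh}.

So there is a unique cusp form $f(\Phi)$ such that $\Phi-I_{f(\Phi)}$ is a boundary
symbol. It does not depend on $\Gamma$. The map $\Phi\mapsto f(\Phi)$ is $\R$-linear,
kills boundary symbols, and commutes with the matrices of positive determinant.

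\paragraph{Newforms.} We need the following facts from \cite[Section 4.6]{Mi}. One has
\[
S_k(\Gamma_1(d))=\bigoplus_gS_d(g),\qquad
S_d(g):=\langle\,g(j\xi):\ j\,|\,(d/M_g)\,\rangle,
\]
where $g$ runs through the normalised newforms of levels $M_g\,|\,d$. The diamond
operators $\langle u\rangle$ act on $S_d(g)$ by the character $\varepsilon_g$ of $g$. The
matrix $W_d:=\sm{0}{-1}{d}{0}$ takes $S_d(g)$ to $S_d(\overline g)$, where $\overline g$
is the newform with the conjugate Fourier coefficients.

Let $\ell\,|\,d$ be a prime. The operator
$U_\ell f:=\sum_{j\bmod\ell}f|\sm{1}{j}{0}{\ell}$ preserves $S_d(g)$. Its non-zero
eigenvalues there are as follows.

\begin{itemize}
\item If $\ell\nmid M_g$, they are the roots of
$T^2-a_\ell(g)T+\varepsilon_g(\ell)\ell^{k-1}$. Their absolute value is
$\ell^{(k-1)/2}$ by Deligne \cite[Th\'eor\`eme 8.2]{D1}.

\item If $\ell\,|\,M_g$, the only possible one is $a_\ell(g)$. Say that $g$ is
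{\it Steinberg at $\ell$} if $\ell$ divides $M_g$ exactly once, and does not divide the
conductor of $\varepsilon_g$. In this case $|a_\ell(g)|=\ell^{(k-2)/2}$. Otherwise
$|a_\ell(g)|$ is $0$ or $\ell^{(k-1)/2}$, see \cite[Theorem 4.6.17]{Mi}.
\end{itemize}

So $U_\ell$ can have the eigenvalue $1$ on $S_d(g)$ only if $k=2$ and $g$ is Steinberg at
$\ell$.

\subsection{Two identities}

For $d\,|\,N$ let $z_d:\Z^2\to G$ be the map $(x_1,x_2)\mapsto(N/d)x_2$. Its stabiliser in
$SL_2(\Z)$ is $\Gamma_1(d)$. Every homomorphism $\Z^2\to G$ is $SL_2(\Z)$-equivalent to
exactly one $z_d$. Set
\[
\Phi_d:=\Phi_{\Z^2,z_d},\qquad f_d:=f(\Phi_d)\in S_k(\Gamma_1(d)).
\]
If $u$ is prime to $d$, then $uz_d=z_d\circ\gamma$ for a $\gamma\in\Gamma_0(d)$ whose
lower right entry is congruent to $u$. Hence $f(\Phi_{\Z^2,uz_d})=\langle u\rangle f_d$.

\begin{lemma}\label{two}
Let $\ell\in\{2,3\}$, and let $d=\ell m$ divide $N$. Let $K$ be the kernel of the map
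$(\Z/d)^*\to(\Z/m)^*$. Then
\begin{equation}\label{U}
U_\ell(f_d|W_d)=f_d|W_d,
\end{equation}
\begin{equation}\label{lower}
\sum_{u\in K}\langle u\rangle f_d=\begin{cases}
\ell f_m(\ell\xi)&\text{if }\ell\,|\,m,\\
\ell f_m(\ell\xi)-\bigl(\langle\ell\rangle^{-1}f_m\bigr)(\xi)&\text{if }\ell\nmid m.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We apply Proposition \ref{key} to $L=\Z^2$, $z=z_d$, and two different sublattices.

\vskip 2mm
i) Let $\alpha:=\sm{\ell}{0}{0}{1}$ and $L':=\alpha\Z^2$. Since $z_d\circ\alpha=z_d$,
formula (\ref{equiv}) gives $\Phi_{L',z_d}|\alpha=\Phi_d$. The homomorphisms $y$ are
$j(N/\ell)x_1$, where $j=0,\ldots,\ell-1$, and $z_d+y=z_d\circ\sm{1}{0}{jm}{1}$. Take the
cusp forms, and apply $\alpha$. We get
\[
f_d=\sum_{j}f_d\Big|\begin{pmatrix}\ell&0\\jd&1\end{pmatrix}
=\sum_jf_d\Big|W_d\begin{pmatrix}1&-j\\0&\ell\end{pmatrix}W_d^{-1}.
\]
This is (\ref{U}).

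\vskip 2mm
ii) Let $\alpha':=\sm{1}{0}{0}{\ell}$ and $L':=\alpha'\Z^2$. Now $z_d\circ\alpha'=z_m$.
So the cusp form of $\Phi_{L',z_d}$ is $f_m|\alpha'^{-1}=\ell f_m(\ell\xi)$. The
homomorphisms $z_d+y$ are $(1+jm)z_d$.

If $\ell\,|\,m$, the residues $1+jm$ run through $K$. If $\ell\nmid m$, there is one more
of them, divisible by $\ell$. For it $(1+jm)z_d=u_0z_m$, where $\ell u_0\equiv1\bmod m$.
This gives (\ref{lower}).
\end{proof}

\begin{proposition}\label{vanish}
If $N$ is divisible by $2$ or by $3$, then $f_d=0$ for all $d\,|\,N$.
\end{proposition}

\begin{proof}
Choose $\ell\in\{2,3\}$ dividing $N$. Let $d=\ell m$ divide $N$. By (\ref{U}), the form
$f_d$ lies in the sum of the spaces $S_d(g)$ with $g$ Steinberg at $\ell$. The conductors
of their characters divide $m$. So the left hand side of (\ref{lower}) is $|K|f_d$.

Suppose first that $\ell\nmid m$. The right hand side of (\ref{lower}) lies in the sum of
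the spaces $S_d(g)$ with $\ell\nmid M_g$. Hence both sides vanish. Thus $f_d=0$, and
\[
\ell f_m(\ell\xi)=\bigl(\langle\ell\rangle^{-1}f_m\bigr)(\xi).
\]
The substitution $\xi\mapsto\ell\xi$ preserves characters. So each component
$f=\sum_{n\geq1} a_nq^n$ of $f_m$ with a character $\varepsilon$ satisfies
$\ell\,\varepsilon(\ell)f(\ell\xi)=f(\xi)$. Comparing the lowest powers of $q$, we get
$f=0$. So $f_m=0$.

This settles the divisors of $N$ not divisible by $\ell^2$. For the others,
(\ref{lower}) reads $f_d(\xi)=f_m(\ell\xi)$, and we conclude by induction on the power of
$\ell$ in $d$.
\end{proof}

\subsection{The shape of a relation}

\begin{definition}
A function $\lambda$ on $G\times G$ is {\rm parabolic} if
$\lambda(a,b+a)=\lambda(a,b)$ for all $a,b$.
\end{definition}

\begin{corollary}\label{shape}
Let $N$ be divisible by $2$ or by $3$, and $F\in R_k(N)$. Then there are real valued
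parabolic functions $\lambda,\lambda'$ such that
\begin{equation}\label{bdry}
F(a,b|s,t)=\lambda(a,b)\,t^{k-2}+\lambda'(b,a)\,s^{k-2}.
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{vanish}, one has $\Phi_d\{x,y\}=\beta_d(x)-\beta_d(y)$ for a
$\Gamma_1(d)$-invariant function $\beta_d$. For $z=z_d\circ\gamma$, where
$\gamma\in SL_2(\Z)$, set $\beta_z:=\beta_d|\gamma$. This is well defined, and
\[
\Phi_{\Z^2,z}\{x,y\}=\beta_z(x)-\beta_z(y),\qquad\beta_{z\circ\gamma}=\beta_z|\gamma.
\]
Let $e_1,e_2$ be the standard basis. Write $z=(a,b)$ if $z(e_1)=a$ and $z(e_2)=b$. Taking
$\gamma=\sm1101$ we get
\[
\beta_{(a,b+a)}(e_1)(s,t)=\beta_{(a,b)}(e_1)(s+t,t).
\]
Iterating $N$ times, we see that the polynomial $\beta_{(a,b)}(e_1)$ is invariant under
$s\mapsto s+Nt$. So it equals $\lambda(a,b)t^{k-2}$, and $\lambda$ is parabolic. In the
same way $\beta_{(a,b)}(e_2)=-\lambda'(b,a)s^{k-2}$ for a parabolic $\lambda'$. It remains
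to apply (\ref{Phi}) to the basis $(e_1,e_2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Weights $k\geq3$}

The monomials $t^{k-2}$ and $s^{k-2}$ are different. So (\ref{bdry}) says that
$F_{1,k-1}=\lambda$, and that $F_{m,n}=0$ if $m,n\geq2$. By (\ref{sym}) it is enough to
show that $\lambda=0$.

One has $\lambda(0,b)=0$ by the definition of $V_1$. Let $a\neq0$. The function
$c:=\lambda(a,\cdot)$ lies in $V_{k-1}$, and is invariant under the translation by $a$.
Take a prime $p$ dividing the order of $a$. Then $c$ is invariant under $G[p]$. Since
$k-1\geq2$, relation (\ref{dist}) gives
\[
c(pb)=p^{k-1}c(b)\qquad\text{for all }b\in G.
\]
Choosing $b$ with the largest $|c(b)|$, we get $c=0$. Part ii) is proved.

\subsection{The isotypical components of $V_1$}

Let $H:=(\Z/N)^*$. For a character $\chi$ of $H$, denote by $V^\chi\subset V_1\otimes\C$
the space of functions with $c(ua)=\chi(u)c(a)$ for $u\in H$.

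\begin{lemma}\label{iso}
i) The functions $v_p$, $p\,|\,N$, form a basis of $V^1$.

ii) Let $\chi\neq1$ have conductor $f$, and let $c\in V^\chi$ be non-zero. Then $c$
vanishes on the elements whose order is not divisible by $f$. It does not vanish on the
elements of order $f$. In particular, $\dim V^\chi\leq1$.

iii) In the situation of ii), let $a$ have order $f$, and let $q\,|\,N$ be a prime not
dividing $f$. Then $c$ is not constant on $a+G[q]$.
\end{lemma}

\begin{proof}
Let $c\in V^\chi$, where $\chi$ has conductor $f\geq1$, and let $a$ have order $m$. If
$f\nmid m$, there is a $u\in H$ with $u\equiv1\bmod m$ and $\chi(u)\neq1$. So $c(a)=0$.

Suppose that there is a prime $p\,|\,m$ with $f\,|\,(m/p)$ and $m/p\neq1$. The coset
$a+G[p]$ consists of the elements $(1+jm/p)a$. On those of order $m$ the function $c$
takes the value $c(a)$. There is at most one other element, and its order is $m/p$. So
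(\ref{dist}) expresses $c(a)$ through the values of $c$ on the elements of order $m/p$.

By induction, $c$ is determined by its values on the elements of order $f$ if
$\chi\neq1$, and on the elements of prime order if $\chi=1$. The elements of a given
order form a single $H$-orbit. This proves i) and ii).

If $c$ were constant on $a+G[q]$, relation (\ref{dist}) would give $c(qa)=q\,c(a)$. But
$qa$ has order $f$, so $|c(qa)|=|c(a)|\neq0$. This proves iii).
\end{proof}

\subsection{Weight two}

Let $F\in R_2(N)$. Decompose it under the group $H\times H$, acting on the two variables
separately:
\[
F=\sum_{\chi,\chi'}F^{\chi,\chi'},\qquad F^{\chi,\chi'}\in V^\chi\otimes V^{\chi'}.
\]
This group preserves the space of parabolic functions. So by Corollary \ref{shape} each
component $E:=F^{\chi,\chi'}$ can be written as
\begin{equation}\label{E}
E(a,b)=\lambda(a,b)+\lambda'(b,a),
\end{equation}
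where $\lambda,\lambda'$ are complex valued parabolic functions, and both summands
transform by $\chi$ in $a$ and by $\chi'$ in $b$. We use (\ref{E}) through the following
two observations.

\vskip 2mm
(A) {\it If $x$ and $y$ have coprime orders, and $e:=x+y$, then}
\[
E(x,y)-E(x,e)-E(e,y)+E(e,e)=0.
\]
Indeed, $\lambda(x,y)=\lambda(x,e)$. Since $x$ is a multiple of $e$, also
$\lambda(e,y)=\lambda(e,e)$. The same applies to $\lambda'$. If $E=c\otimes c'$, the
identity reads
\begin{equation}\label{A}
\bigl(c(x)-c(x+y)\bigr)\bigl(c'(y)-c'(x+y)\bigr)=0.
\end{equation}

\vskip 2mm
(B) {\it Let $\chi'\neq1$ have conductor $f'$, and let $b$ have order $f'$. If the order
of $x$ is not prime to $f'$, then $\lambda(x,b)=0$.}

Indeed, let $p$ be a common prime factor. Choose $u\in H$ with $u\equiv1\bmod f'/p$ and
$\chi'(u)\neq1$. Then $ub-b\in G[p]$ is a multiple of $x$. Hence
$\lambda(x,b)=\lambda(x,ub)=\chi'(u)\lambda(x,b)$.

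\vskip 2mm
Assume that $E\neq0$ and $\chi'\neq1$. By Lemma \ref{iso}, $E=c\otimes c'$, and
$c'(b)\neq0$ for an element $b$ of order $f'$. Let the order of $x$ be prime to $f'$, and
let $y\in G[f']-\{0\}$. Then (\ref{E}) and (B) give
$c(x+y)c'(b)=\lambda'(b,x+y)=\lambda'(b,x)$. Therefore
\begin{equation}\label{const}
c\ \text{ is constant on the set }\ x+\bigl(G[f']-\{0\}\bigr).
\end{equation}
Since $F$ is antisymmetric, there are three cases to consider.

\paragraph{1. Both characters are non-trivial.} Suppose that $E=c\otimes c'\neq0$. Let
$f,f'$ be the conductors, and $a,b$ elements of orders $f,f'$. If $f$ and $f'$ had a
common factor, then (B) and its analog for $\lambda'$ would give $c(a)c'(b)=0$. So they
are coprime.

By (\ref{A}), either $c(a+b)=c(a)$ or $c'(a+b)=c'(b)$. The two possibilities are
symmetric, so assume the first. Together with (\ref{const}) it shows that $c$ is constant
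on the whole coset $a+G[f']$. This contradicts Lemma \ref{iso} iii) for a prime
$q\,|\,f'$. So $E=0$.

\paragraph{2. The character $\chi$ is trivial, and $\chi'$ is not.} Suppose that
$E=c\otimes c'\neq0$, where $c=\sum_pt_pv_p$. The function $c$ vanishes on the elements
whose order is not a prime power. Let $b$ have order $f'$.

Let $q\,|\,N$ be a prime not dividing $f'$. For $x\in G[q]-\{0\}$ one has $c(x+b)=0$. So
(\ref{A}) gives $t_q\bigl(c'(b)-c'(b+x)\bigr)=0$. By Lemma \ref{iso} iii) we get $t_q=0$.

Hence $t_p\neq0$ for some $p\,|\,f'$. By (\ref{const}) with $x=0$, the function $c$ takes
the value $t_p/(p-1)$ on all of $G[f']-\{0\}$. Its value is $t_p/(p^2-p)$ on an element of
order $p^2$, and zero on an element of order $pq$, where $q\neq p$ is a prime. It follows
that $f'=p$ and $c=t_pv_p$.

Finally, let $q\neq p$ be a prime dividing $N$, and $y\in G[q]-\{0\}$. Apply (\ref{A})
with $x=b$. Since $c(b)\neq0=c(b+y)$, we get $c'(b+y)=c'(y)=0$. So (\ref{dist}) gives
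$c'(qb)=c'(b)$.

Thus the restriction $h$ of $c'$ to $G[p]-\{0\}$ is invariant under $-1$ and under the
other primes dividing $N$. The functions $c'$ and $c_{p,h}$ lie in $V^{\chi'}$ and agree
on $G[p]$. So they coincide, and $E=t_p\,v_p\otimes c_{p,h}$.

\paragraph{3. Both characters are trivial.} Then $E=\sum_{p,q}t_{pq}\,v_p\otimes v_q$,
where $t_{pq}=-t_{qp}$. Apply (A) to elements $x,y$ of prime orders $p\neq q$. All $v_r$
vanish at $x+y$. So $E(x,y)=0$, that is $t_{pq}=0$. Hence $E=0$.

\paragraph{Conclusion.} Every $F\in R_2(N)$ is a complex linear combination of the
elements $v_p\wedge c_{p,h}$. Their span is defined over $\Q$. By Proposition \ref{exist}
it lies in $R_2(N)$, and has dimension $\sum_{p|N}(n_p-1)$. This proves part i), and
completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{MS}

\bibitem[Ba]{Ba} Bass H.: {\it Generators and relations for cyclotomic units}.
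Nagoya Math. J. 27 (1966), 401--407.

\bibitem[Br]{Br} Brown F.: {\it Mixed Tate motives over $\Z$}.
Ann. of Math. 175 (2012), 949--976.

\bibitem[Bu]{Bu} Busuioc C.: {\it The Steinberg symbol and special values of
$L$-functions}. Trans. Amer. Math. Soc. 360 (2008), 5999--6015.

\bibitem[D1]{D1} Deligne P.: {\it La conjecture de Weil. I}.
Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem[D2]{D2} Deligne P.: {\it Le groupe fondamental unipotent motivique de
$\Gm-\mu_N$, pour $N=2,3,4,6$ ou $8$}. Publ. Math. IH\'ES 112 (2010), 101--141.

\bibitem[DG]{DG} Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques de Tate
mixte}. Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem[G1]{G1} Goncharov A.B.: {\it The dihedral Lie algebras and Galois symmetries of
$\pi_1^{(l)}(\PP^1-(\{0,\infty\}\cup\mu_N))$}. Duke Math. J. 110 (2001), 397--487.

\bibitem[G2]{G2} Goncharov A.B.: {\it Hodge correlators}.
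J. Reine Angew. Math. 748 (2019), 1--138. arXiv:0803.0297.

\bibitem[H]{H} Hirose M.: {\it Mixed Tate motives and cyclotomic multiple zeta values of
level $2^n$ or $3^n$}. arXiv:2408.15975.

\bibitem[Ma]{Ma} Manin Yu.I.: {\it Parabolic points and zeta functions of modular curves}.
Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\bibitem[MS]{MS} McCallum W., Sharifi R.: {\it A cup product in the Galois cohomology of
number fields}. Duke Math. J. 120 (2003), 269--310.

\bibitem[Mi]{Mi} Miyake T.: {\it Modular forms}. Springer, 1989.

\bibitem[Sh]{Sh} Shimura G.: {\it Introduction to the arithmetic theory of automorphic
functions}. Princeton University Press, 1971.

\bibitem[Z]{Z} Zhao J.: {\it Standard relations of multiple polylogarithm values at roots
of unity}. Doc. Math. 15 (2010), 1--34.

\end{thebibliography}
\end{document}
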